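\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\title{Canonical maps of degree 4 from twelve lines on a quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, without computer calculations, of Rito's theorem that there are surfaces with $p_g=5$ and $p_g=7$ whose canonical map has degree 4 onto a canonical surface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a smooth minimal complex surface $S$ of general type whose canonical image $\Sigma$ is a surface, and let $d$ be the degree of the canonical map $S\dashrightarrow\Sigma$. Beauville proved the following dichotomy.

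\begin{theorem}[\cite{Be1}]
One of the following holds:
\begin{enumerate}
\item[$(A)$] $p_g(\Sigma)=0$;
\item[$(B)$] $p_g(\Sigma)=p_g(S)$ and $\Sigma$ is a canonical surface, that is, the image of a birational canonical map.
\end{enumerate}
\end{theorem}

Surfaces in case $(B)$ with $d>3$ are hard to find. Tan \cite{Ta} and Pardini \cite{Pa2} obtained the pair $(d,p_g)=(5,4)$, and Mendes Lopes and Pardini asked in their survey \cite{MP} which other pairs occur. Rito \cite{Ri} then obtained $(4,5)$ and $(4,7)$. He starts from a 40-nodal surface studied in \cite{RRS}, and relies on Magma to find 2-divisible sets of nodes, to compute linear systems, and to obtain the equations of the second canonical image. In this note we prove his result by hand.

\begin{theorem}\label{main}
There are surfaces $Y$ and $X_{16}$, with $q=0$ and ample canonical class, having the following properties.
\begin{enumerate}
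\item $Y$ is smooth, $p_g=7$ and $K^2=64$. Its canonical map is a $(\Z/2)^2$-covering of a $48$-nodal complete intersection $Y_{48}\subset\PP^6$ of four quadrics.
\item $X_{16}$ is $16$-nodal, $p_g=5$ and $K^2=32$. Its canonical map is a $(\Z/2)^2$-covering of a $40$-nodal complete intersection $X_{40}\subset\PP^4$ of a quadric and a quartic.
\end{enumerate}
Both images are canonical surfaces. Hence $Y$ and the minimal resolution of $X_{16}$ are in case $(B)$, with $(d,p_g)=(4,7)$ and $(4,5)$ respectively.
\end{theorem}

Our surfaces have the same invariants as those of \cite{Ri}, and we keep the names used there. They come from a different construction, and we do not claim that they are isomorphic to Rito's.

We obtain $Y$ from $\PP^1\times\PP^1$ by extracting five square roots of products of linear factors. The first three give $Y_{48}$. The other two are chosen so that every new radicand has degree 2 in one of the variables, which prevents it from contributing a holomorphic 2-form. The second example is the quotient of the first by an involution.

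Several ingredients are borrowed. Looking for an intermediate quotient of an abelian covering with the same geometric genus is the method of \cite{Ri}; see also \cite[\S 3.2]{MP}. Catanese \cite{Ca} used quotients of products of curves to get $d=2$ in case $(B)$, and a related idea is credited in \cite{FP} to discussions among Gleissner, Pignatelli and Rito. The surface $Y_{48}$ and its equations are due to Beauville \cite[Proposition 1]{Be2}, who shows that it is the image of a canonical map of degree 2. Our passage from 48 to 40 nodes follows the pattern of \cite[\S 3]{Be2}, where it is carried out for a different family. What we add is the choice of the last two square roots and of the involution. The proof uses no result from these papers.

\subsection*{Notation}
We work over $\C$. A surface is \emph{$n$-nodal} if its singularities are exactly $n$ ordinary double points (nodes). The geometric genus $p_g$, the irregularity $q$ and the canonical map of a nodal surface are those of its minimal resolution. We write $\equiv$ for linear equivalence and $P$ for $\PP^1\times\PP^1$, with affine coordinates $s,t$. A \emph{line} in $P$ is a fibre of one of the two projections.

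\section{$(\Z/2)^r$-coverings of $\PP^1\times\PP^1$}

Let $\Gamma$ be a subgroup of order $2^r$ of $\C(s,t)^*$ modulo squares. Assume that each element of $\Gamma$ is represented by a product $F=f(s)g(t)$ of monic squarefree polynomials of even degrees. We identify the element with $F$ and denote its bidegree by $(2m_F,2n_F)$.

Let $\pi\colon Y\to P$ be the normalization of $P$ in the field generated by all the $\sqrt F$. By Kummer theory, $\pi$ is a $(\Z/2)^r$-covering, and the eigenspaces of the Galois group in $\C(Y)$ are the spaces $\C(s,t)\sqrt F$. The branch divisor $D$ is the union of the lines on which some $F$ vanishes. It contains neither line at infinity, because the degrees are even.

The next statement is a special case of the theory of abelian coverings \cite{Pa1}. We include its proof.

\begin{proposition}\label{cover}
Suppose that, whenever two lines of $D$ meet, some $F\in\Gamma$ vanishes on exactly one of them. Then:
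\begin{enumerate}
\item $Y$ is smooth and $2K_Y\equiv\pi^*(2K_P+D)$;
\item a basis of $H^0(Y,K_Y)$ is given by the forms
\[
s^\alpha t^\beta\,\frac{ds\wedge dt}{\sqrt F},\qquad F\in\Gamma,\quad 0\le\alpha\le m_F-2,\quad 0\le\beta\le n_F-2;
\]
\item $q(Y)=0$ if $m_F,n_F>0$ for all $F\ne1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Near a point of $P$, choose analytic coordinates $x,y$ such that $D\subset\{xy=0\}$. Units have local square roots. So $Y$ is locally a disjoint union of copies of the covering obtained by extracting the square roots of a subgroup of $\{1,x,y,xy\}$. This covering is smooth unless the subgroup is $\{1,xy\}$, which the hypothesis excludes. The Hurwitz formula completes (1).

For (2) and (3), we work in one eigenspace at a time and test regularity along curves. Let $h\in\C(s,t)$ have order $e$ along an irreducible curve of the affine plane. Above this curve, each of
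\[
h\sqrt F\qquad\text{and}\qquad h\,\frac{ds\wedge dt}{\sqrt F}
\]
has order $e$ if the curve is not in $D$, and order $2e$ or $2e+1$ if it is. So each is regular over the affine plane exactly when $h$ is. Above $s=\infty$ the form has order $m_F-2-\deg_s h$, and similarly above $t=\infty$. This gives (2).

Likewise, $h\sqrt F$ is regular above $s=\infty$ and $t=\infty$ exactly when $h$ vanishes there to order at least $m_F$ and $n_F$. Thus $\pi_*\OO_Y=\bigoplus_F\OO_P(-m_F,-n_F)$, and (3) follows from the K\"unneth formula.
\end{proof}

\section{Construction}\label{construction}

Choose numbers $a_i,b_i$ $(i=1,2,3)$ such that the six numbers $\pm a_i$ are distinct, the six numbers $\pm b_i$ are distinct, and
\begin{equation}\label{generic}
a_1^2b_2^2\ne a_2^2b_1^2.
\end{equation}
For instance, take $a=(1,2,3)$ and $b=(2,1,3)$. For each cyclic permutation $(i,j,k)$ of $(1,2,3)$, set
\begin{equation}\label{radicands}
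\begin{aligned}
U_i&:=(s^2-a_i^2)(t^2-b_i^2),\\
W_i&:=(s-a_j)(s-a_k)(t-b_j)(t+b_k)(t^2-b_i^2).
\end{aligned}
\end{equation}
Modulo squares, let $\Gamma_0$ be the group of order 8 generated by the $U_i$, and let $\Gamma$ be generated by the $U_i$ and the $W_i$. The product $W_1W_2W_3$ is a square and no $W_i$ lies in $\Gamma_0$. Hence $\Gamma$ has order 32, and is the disjoint union of $\Gamma_0$ and the three cosets $W_i\Gamma_0$.

Let $\pi\colon Y\to P$ and $Y_{48}\to P$ be the coverings defined by $\Gamma$ and $\Gamma_0$. With $u_i^2=U_i$ and $w_i^2=W_i$, we have
\[
\C(Y_{48})=\C(s,t,u_1,u_2,u_3),\qquad \C(Y)=\C(Y_{48})(w_1,w_2).
\]
So $Y_{48}=Y/H$, where $H\cong(\Z/2)^2$ changes the signs of $w_1$ and $w_2$.

The branch divisor of $\pi$ consists of the twelve lines $s=\pm a_i$ and $t=\pm b_i$. The polynomial $U_i$ vanishes on $s=\pm a_i$ but not on $t=\pm b_l$ for $l\ne i$. The polynomial $W_i$ vanishes on $t=\pm b_i$ but not on $s=\pm a_i$. Therefore Proposition \ref{cover} applies: $Y$ is smooth and $2K_Y\equiv\pi^*\OO_P(2,2)$. In particular $K_Y$ is ample and $K_Y^2=32\cdot 8/4=64$.

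The key observation is that
\begin{center}
\emph{every element of $\Gamma\setminus\Gamma_0$ has bidegree $(2,4)$ or $(4,2)$.}
\end{center}
Indeed, $W_i$ has bidegree $(2,4)$. Modulo squares, multiplying it by $U_j$ only changes the signs of $a_j$ and $b_j$ in \eqref{radicands}, and similarly for $U_k$. Multiplying by $U_i$ replaces the factor $t^2-b_i^2$ by $s^2-a_i^2$. These three operations affect different factors, so the observation follows.

By Proposition \ref{cover}, we get $q(Y)=0$, and the only elements of $\Gamma$ that contribute 2-forms are the three products $U_jU_k$, of bidegree $(4,4)$, and $U_1U_2U_3$, of bidegree $(6,6)$. Thus $p_g(Y)=7$, and a basis of $H^0(Y,K_Y)$ is
\begin{equation}\label{basis}
\omega,\ s\omega,\ t\omega,\ st\omega,\ u_1\omega,\ u_2\omega,\ u_3\omega,
\qquad\text{where }\ \omega:=\frac{ds\wedge dt}{u_1u_2u_3}.
\end{equation}
We check in Section \ref{Y48} that $(1:s:t:st:u_1:u_2:u_3)$ embeds $Y_{48}$ in $\PP^6$ as a 48-nodal complete intersection of four quadrics. So the canonical map of $Y$ is the $H$-covering $Y\to Y_{48}$, which proves part (1) of Theorem \ref{main}.

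For the second example, note that $U_i(-s,-t)=U_i(s,t)$ and
\[
W_i(s,t)\,W_i(-s,-t)=U_jU_k\,(t^2-b_i^2)^2.
\]
Hence the formulas
\[
s\mapsto-s,\quad t\mapsto-t,\quad u_i\mapsto u_i\ \ (i=1,2,3),\quad
w_i\mapsto\frac{u_ju_k(t^2-b_i^2)}{w_i}\ \ (i=1,2)
\]
define an automorphism $\tau$ of $\C(Y)$. It commutes with $H$, and it is an involution because it fixes $u_ju_k(t^2-b_i^2)$. Since $\tau$ lifts an automorphism of $P$, it acts biregularly on $Y$. Let $\iota$ be the induced involution of $Y_{48}$, and set $X_{16}:=Y/\tau$ and $X_{40}:=Y_{48}/\iota$. We get a commutative diagram whose horizontal arrows are $H$-coverings:
\begin{center}
\begin{tikzcd}
Y\arrow[r]\arrow[d] & Y_{48}\arrow[d]\\
X_{16}\arrow[r] & X_{40}.
\end{tikzcd}
\end{center}

The fixed points of $\tau$ lie over the four fixed points of $(s,t)\mapsto(-s,-t)$, so they are finite in number. Therefore $X_{16}$ is nodal, its canonical class pulls back to $K_Y$, and the holomorphic 1-forms and 2-forms on its resolution are the $\tau$-invariant ones on $Y$. In particular $K_{X_{16}}$ is ample, $K_{X_{16}}^2=32$ and $q(X_{16})=0$. By \eqref{basis}, the invariant 2-forms are spanned by
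\[
\omega,\ st\omega,\ u_1\omega,\ u_2\omega,\ u_3\omega,
\]
so $p_g(X_{16})=5$. The holomorphic Lefschetz formula gives $4\,(1+5-2)=16$ for the number of fixed points of $\tau$, that is, of nodes of $X_{16}$.

We check in Section \ref{X40} that $(1:st:u_1:u_2:u_3)$ embeds $X_{40}$ in $\PP^4$ as a 40-nodal complete intersection of a quadric and a quartic. So the canonical map of $X_{16}$ is the $H$-covering $X_{16}\to X_{40}$, which proves part (2).

Finally, adjunction gives $K=\OO(1)$ on both complete intersections. They are linearly normal, and nodes impose no adjunction conditions, so both are canonical surfaces.

\section{Computations}

It remains to find the equations and the singularities of the two canonical images.

\subsection{The surface $Y_{48}$}\label{Y48}

Let $V\subset\PP^6$ be the scheme defined by
\begin{equation}\label{quadrics}
x_1x_2=x_0x_3,\qquad
y_i^2=a_i^2b_i^2x_0^2-b_i^2x_1^2-a_i^2x_2^2+x_3^2\quad(i=1,2,3).
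\end{equation}
The first equation defines $P\subset\PP^3$, embedded by $(1:s:t:st)$. The other three exhibit $V$ as a finite covering of $P$, given over $x_0\ne0$ by $y_i^2=U_i(s,t)$. The equations over the other three standard charts have the same form, after inverting $s$, $t$ or both. In particular $V$ is a surface, hence a complete intersection.

At each of the twelve points $(\pm a_i,\pm b_i)$, the function $U_i$ is a product of two local coordinates, while $U_j$ and $U_k$ are units. So $V$ has four nodes above each of these points. At any other point of $P$, those $U_i$ that vanish form part of a system of local coordinates, so $V$ is smooth above it.

Thus $V$ is 48-nodal, and in particular normal. It is finite over $P$ with function field $\C(s,t,u_1,u_2,u_3)$, where $u_i=y_i/x_0$. Therefore $V=Y_{48}$.

\subsection{The surface $X_{40}$}\label{X40}

In these coordinates, $\iota$ changes the signs of $x_1$ and $x_2$. Its fixed locus in $\PP^6$ is the union of the line $x_0=x_3=y_1=y_2=y_3=0$ and the space $x_1=x_2=0$. By \eqref{quadrics}, the line misses $Y_{48}$, and the space meets $Y_{48}$ in the fibres over $(0,0)$ and $(\infty,\infty)$. These two points are not on the branch lines, so $\iota$ has exactly 16 fixed points, all smooth on $Y_{48}$. Hence the singularities of $X_{40}$ are $16+48/2=40$ nodes.

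By \eqref{generic}, we can solve the equations \eqref{quadrics} with $i=1,2$ for $x_1^2$ and $x_2^2$, and substitute in the one with $i=3$. The system becomes
\[
x_1^2=A,\qquad x_2^2=B,\qquad x_1x_2=x_0x_3,\qquad Q=0,
\]
where $A,B,Q$ are quadratic forms in $T:=\C[x_0,x_3,y_1,y_2,y_3]$. The $\iota$-invariant subring of $T[x_1,x_2]$ is generated over $T$ by $x_1^2$, $x_2^2$, $x_1x_2$, with the single relation $x_1^2\cdot x_2^2=(x_1x_2)^2$. The four equations above are invariant, and taking invariants is exact. So the invariant subring of the homogeneous coordinate ring of $Y_{48}$ is
\[
T/(Q,\ AB-x_0^2x_3^2).
\]
Thus $(x_0:x_3:y_1:y_2:y_3)$ embeds $X_{40}$ in $\PP^4$ as the complete intersection $Q=AB-x_0^2x_3^2=0$. This completes the proof of Theorem \ref{main}. \qed

\begin{remark}
The symmetry of the branch lines is needed only to define $\tau$. For part (1) of Theorem \ref{main}, we may drop \eqref{generic} and replace the roots $-a_i,-b_i$ in \eqref{radicands} by any $a_i',b_i'$ that keep the twelve lines distinct. The proof is unchanged, with the right-hand sides in \eqref{quadrics} replaced by quadratic forms restricting to the new $U_i$. So every surface in the 6-dimensional family of 48-nodal surfaces of \cite[\S 2]{Be2}, including the surface of cuboids, is the image of a canonical map of degree 4.
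\end{remark}

\end{document}
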